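# The Price of a Boundary Condition: The Least Casimir Energy of a Dirichlet Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static background can force a scalar field to vanish on a surface. For the backgrounds studied so far, the renormalized Casimir energy diverges as it does so. I show that no other background escapes, and I find how slow the divergence can be. Among all backgrounds that hold the field to zero with strength $\lambda$, with no assumption on sign, profile or symmetry, the least magnitude of the energy is asymptotically $\frac{\lambda}{4\pi}\ln\frac{\lambda}{m}$ for a point in one dimension, $\frac{\lambda^2}{64}$ per unit length for any smooth closed curve in two, and $\frac{\lambda^3}{96\pi^2}\left(\ln\frac{\lambda}{m}-\frac43\right)$ per unit area for any smooth closed surface in three. In three dimensions the cheapest wall is asymptotically unique and falls off as the inverse square of the distance.

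## Introduction

A boundary condition stands in for an interaction with matter. Jaffe [1], reporting work with Graham and others [2,3], replaced the Dirichlet condition by a coupling to a static background, renormalized in the ordinary way, and only then made the background sharp and strong. The energy diverged. The evidence was an exact calculation for delta functions in one dimension and, in higher dimensions, a study of square and Gaussian barriers on plates, circles and spheres, resting mainly on low-order Feynman diagrams.

This leaves a loophole. The diagrams are a weak-coupling expansion, while a boundary condition requires strong coupling. A better designed wall might have attractive layers, ripples, or a width tuned to its height. Could its energy stay finite? If not, what is the least it can cost? I answer both questions in $D=1,2,3$ space dimensions.

Take
$$
\mathcal L=\tfrac12\partial_\mu\phi\,\partial^\mu\phi-\tfrac12\big(m^2+V(x)\big)\phi^2+\text{counterterms},\qquad m>0 .
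$$
Let $\Sigma$ be a point ($D=1$), a smooth simple closed curve ($D=2$), or a smooth closed embedded surface ($D=3$), with length or area $|\Sigma|$. Fix an open ball $B$ containing $\Sigma$. A *background* is any real bounded function $V$ that vanishes outside $B$. I say that $V$ has *strength* $\lambda$ if
$$
\int\big(|\nabla u|^2+(m^2+V)u^2\big)\,dx\ \ge\ \lambda\int_\Sigma u^2\qquad\text{for all real }u\in H^1(\mathbb R^D). \tag{1}
$$
Every normalized mode of frequency $\omega$ then obeys $\int_\Sigma\phi^2\le\omega^2/\lambda$. The sharp background $\lambda\delta_\Sigma$ satisfies (1), so $\lambda$ generalizes the coupling of Ref. [1].

For repulsive backgrounds, $\lambda\to\infty$ is also necessary for a Dirichlet limit. Suppose $V_n\ge0$ and the inverses of $H_n=-\nabla^2+m^2+V_n$ converge strongly to that of the Dirichlet operator $H_\Sigma$. If the best strengths stayed bounded along a subsequence, there would be $u_n$ with $\int_\Sigma u_n^2=1$ and $(u_n,H_nu_n)\le C$. A weak $H^1$ limit $u$ has $\int_\Sigma u^2=1$, because the trace map is compact. It also obeys $(\psi,u)^2\le C(\psi,H_\Sigma^{-1}\psi)$ for all $\psi$. This puts $u$ in the form domain of $H_\Sigma$, so $u$ vanishes on $\Sigma$, a contradiction.

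The energy is the sum of all one-loop diagrams. Put
$$
K_V(\kappa)=(-\nabla^2+\kappa^2)^{-1/2}\,V\,(-\nabla^2+\kappa^2)^{-1/2},\qquad F_V(\kappa)=\operatorname{Tr}f\big(K_V(\kappa)\big),
$$
where $f(x)=x-\ln(1+x)\ge0$. With $\kappa^2=m^2+\omega^2$,
$$
E[V]=-\frac1{2\pi}\int_0^\infty d\omega\,F_V(\kappa)\qquad(D=1,2), \tag{2}
$$
$$
E[V]=\frac1{2\pi}\int_0^\infty d\omega\left[\frac{\|V\|^2}{16\pi\kappa}-F_V(\kappa)\right]\qquad(D=3). \tag{3}
$$
Here $\|\cdot\|$ is the $L^2$ norm. The tadpole is cancelled as in Ref. [1], and for $D=3$ the two-point function is subtracted at zero momentum. Condition (1) ensures $K_V>-1$ for $\omega>0$. The value $+\infty$ is allowed in (3).

Unless stated otherwise, limits refer to $\lambda\to\infty$ with $m,\Sigma,B$ fixed. I start in one dimension, where the idea is easiest to see. Related work is discussed after the results, and the longer proofs are in the Appendix.

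## The Cheapest Point: A Warm-Up in One Dimension

Let $\Sigma$ be the origin. The spike $\lambda\delta(x)$ has $F=f(\lambda/2\kappa)$, so its energy is $-\frac{\lambda}{4\pi}\ln\frac\lambda m+O(\lambda)$. To compare it with every other background, describe a potential $v$ by its transmission amplitude,
$$
|T(k)|=\cos\theta(k),\qquad 0\le\theta<\pi/2 .
$$
Suppose $v$ has strength $\lambda$ for a field of mass $\mu$. Appendix A derives two inequalities:
$$
F_v(\kappa)\ \ge\ \frac2\pi\int_0^\infty\frac{k^2\ln\sec\theta(k)}{\kappa(k^2+\kappa^2)}\,dk\qquad(\kappa\ge\mu), \tag{4}
$$
$$
\ln\frac{\lambda}{2\mu}\ \le\ \frac2\pi\int_0^\infty\frac{k\,\theta(k)}{k^2+\mu^2}\,dk . \tag{5}
$$
The second says that a strong wall must reflect, and the first that reflection costs energy. Eliminating $\theta$ is a convex problem.

**Lemma.** *Fix $\mu>0$ and $n>0$, and put $k_0=\lambda/\ln(\lambda/\mu)$. Uniformly over all $\theta$ obeying (5),*
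$$
\int_{k_0}^\infty k^{n-1}\ln\sec\theta\,dk\ \ge\ \frac{\pi}{2n}\Big(\frac\lambda2\Big)^n\big(1-o(1)\big). \tag{6}
$$

*Proof.* Choose units with $\lambda=2$, so that $k_0\to0$ and $\mu/k_0\to0$. Using $\theta\le\pi/2$ for $k<k_0$ in (5) gives
$$
\int_{k_0}^\infty\theta\,\frac{dk}{k}\ \ge\ \frac\pi2\ln\frac1{k_0}-o(1).
$$
Let $\theta_n=\arctan k^{-n}$. Since $\theta_n(k)+\theta_n(1/k)=\pi/2$, the same integral for $\theta_n$ equals $\frac\pi2\ln\frac1{k_0}+o(1)$. Convexity of $\ln\sec$ gives
$$
k^{n-1}\ln\sec\theta\ \ge\ k^{n-1}\ln\sec\theta_n+\frac{\theta-\theta_n}{k}.
$$
Integrate from $k_0$, and use $\frac12\int_0^\infty k^{n-1}\ln(1+k^{-2n})\,dk=\pi/2n$. ∎

**Theorem 1.** *For $D=1$, the supremum over backgrounds of strength $\lambda$ is*
$$
\sup E[V]=-\frac{\lambda}{4\pi}\ln\frac\lambda m\,\big(1+o(1)\big).
$$

*Proof.* Inserting (4) in (2) gives $-E\ge\int_0^\infty h_m(k)\ln\sec\theta\,dk$, where
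$$
h_m(k)=\frac1{\pi^2}\int_0^\infty\frac{k^2\,d\omega}{\kappa(k^2+\kappa^2)}=\frac{k\,\operatorname{arsinh}(k/m)}{\pi^2\sqrt{k^2+m^2}}. \tag{7}
$$
This function increases with $k$, and $h_m(k_0)\sim\pi^{-2}\ln(\lambda/m)$. The Lemma with $n=1$ gives the bound.

Conversely, take square barriers of area $\lambda$ and let their width shrink. Their best strength tends to $\lambda+2m$. Their energy tends to that of the spike by dominated convergence, since $F\le\lambda^2/8\kappa^2$. ∎

Two lessons carry over to higher dimensions:

- The divergence follows from condition (1) alone.
- The optimization selects a definite transmission curve. In one dimension it is that of the spike, so the example of Ref. [1] is already the cheapest to leading order.

## Walls of Any Shape in Two and Three Dimensions

In higher dimensions a sharp wall has infinite energy even at finite $\lambda$ [1–3]. That divergence can be avoided by giving the wall a thickness of order $1/\lambda$. The divergence that remains is the following.

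**Theorem 2.** *For $D=2$, the supremum over backgrounds of strength $\lambda$ is*
$$
\sup E[V]=-\frac{|\Sigma|\,\lambda^2}{64}\,\big(1+o(1)\big).
$$

**Theorem 3.** *For $D=3$, the infimum over backgrounds of strength $\lambda$ is*
$$
\inf E[V]=\frac{|\Sigma|\,\lambda^3}{96\pi^2}\left[\ln\frac\lambda m-\frac43+o(1)\right]. \tag{8}
$$
*Any family of such backgrounds that attains the leading term satisfies $\|V-V_*\|/\|V_*\|\to0$. Here $V_*$ is the background given in $B$ by*
$$
V_*(x)=\frac{2}{\big(d(x)+2/\lambda\big)^2},\qquad d(x)=\operatorname{dist}(x,\Sigma). \tag{9}
$$
*Adding finite counterterms $c_1\int V+c_2\int V^2$ to $E$ only replaces $-\frac43$ by $-\frac43+32\pi^2c_2$.*

The proofs are in Appendices B and C. The theorems have several consequences.

- **There is no finite Dirichlet limit.** As the strength grows, the energy tends to $-\infty$ for $D=1,2$ and to $+\infty$ for $D=3$, whatever path is taken through the space of backgrounds.

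- **In three dimensions the material cannot cancel the divergence.** This holds for any classical energy of the background that is bounded below by $-C(1+\|V\|^2)$, as one sees by taking $c_2=-C$.

- **The cheapest wall has a divergent surface tension.** At fixed strength, the least energies of two spheres differ by $(R_2^2-R_1^2)\lambda^3\ln(\lambda/m)/24\pi$ to leading order. Curvature enters neither term of (8).

- **One transmission curve describes all three dimensions.** The optimal profiles have, or approach,
$$
|T(k)|^2=\frac1{1+(\lambda/2k)^{2D}},
$$
the Butterworth high-pass filter of order $D$. For $D=3$ this follows from (17) below. By the uniqueness statement, square and Gaussian barriers miss even the leading coefficient in (8).

Divergences at ideal boundaries go back at least to Deutsch and Candelas [4]. Symanzik [5] removed them with surface counterterms, and Bordag and Vassilevich [6] showed that a delta-function wall needs an independent surface tension counterterm. Milton [7] extracted finite parts for delta-function shells. Herdegen [8] argued that sharp boundaries are inadmissible on algebraic grounds, using a different definition of the energy. Smooth walls have been studied for particular profiles or at weak coupling [9]. The interaction energy of rigid bodies, which is finite, has a rigorous general theory [10].

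The closest results to the theorems above are those of Ref. [3], which gives the divergences of the second- and third-order diagrams for plates and spheres. I know of no earlier bound that holds uniformly over backgrounds of given strength, and no earlier determination of these constants.

Several tools are borrowed. Rutkevich and Diehl [11] extremized a one-loop functional through its scattering data in the large-$n$ $O(n)$ model. The phase estimate behind (5) comes from the work of Gesztesy, Holden and Simon [12]. Optimizing a potential under a spectral constraint goes back to Keller [13], and (9) is the square of the mean-field profile familiar from surface critical phenomena [14]. The Jensen inequality in Appendix C is Symanzik's [15].

I have treated only scalar fields and local backgrounds. The results are asymptotic, and I do not claim that an exact optimizer exists at finite $\lambda$.

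## Appendix

### A. The scattering inequalities

Let $v$ be real, and either bounded with compact support or Schwartz. Denote its bound-state energies by $-\kappa_j^2$. A ground state cannot vanish at the origin, so (1) with mass $\mu$ implies $\kappa_j<\mu$.

The Jost–Pais formula $\det(1+K_v)=1/T(i\kappa)$ and the dispersion relation for $T$ [16,17] give
$$
\ln\det(1+K_v)=\sum_j\ln\frac{\kappa-\kappa_j}{\kappa+\kappa_j}+\frac{2\kappa}\pi\int_0^\infty\frac{\ln\sec\theta}{k^2+\kappa^2}\,dk .
$$
The $1/\kappa$ term at large $\kappa$ is $\operatorname{Tr}K_v=\int v/2\kappa$. Hence $F_v$ equals the right side of (4) plus
$$
\sum_j\left[\ln\frac{\kappa+\kappa_j}{\kappa-\kappa_j}-\frac{2\kappa_j}\kappa\right]\ge0 .
$$
This proves (4), with equality when there are no bound states.

Let $G(z)$ be the kernel of $(-\partial^2+v-z)^{-1}$ with both points at the origin. By Cauchy–Schwarz, the best strength is $1/G(-\mu^2)$. Since $G$ maps the upper half plane to itself, it has an exponential representation in terms of $\zeta(\epsilon)=\pi^{-1}\arg G(\epsilon+i0)\in[0,1]$ [12]:
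$$
\ln\big[2\mu\,G(-\mu^2)\big]=\int_{-\kappa_1^2}^0\frac{\zeta\,d\epsilon}{\epsilon+\mu^2}+\int_0^\infty\frac{\zeta-\frac12}{\epsilon+\mu^2}\,d\epsilon .
$$
Here $-\kappa_1^2$ is the bottom of the spectrum. The first integral is nonnegative.

Let $\psi_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$ be the Jost solutions, so that $T\psi_-=\overline{\psi_+}+R\psi_+$. Then
$$
G(k^2+i0)=\frac{i}{2k}T\psi_+(0)\psi_-(0)=\frac i{2k}\Big(|\psi_+(0)|^2+R\,\psi_+(0)^2\Big).
$$
Therefore $\pi|\zeta-\frac12|\le\arcsin|R|=\theta$, which proves (5).

Suppose in addition that $v$ is even, has no bound states, and has $R/T=-i\tan\theta$. Then $\psi_-(0)=\psi_+(0)$, so
$$
G=\frac{i}{2k}\,\frac{|\psi_+(0)|^2}{1+i\tan\theta}.
$$
In this case (5) is an equality for the best strength.

### B. Proof of Theorem 2

**A comparison principle.** The nonzero eigenvalues of $K_V$ are the min–max values of $V(u)/Q_\kappa(u)$, where
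$$
V(u)=\int Vu^2,\qquad Q_\kappa(u)=\int\big(|\nabla u|^2+\kappa^2u^2\big).
$$
Suppose a linear map $\Phi$ takes the fields of one problem to those of a second, with $Q^{(2)}(\Phi u)\le c\,Q^{(1)}(u)$ and $V^{(1)}(u)=V^{(2)}(\Phi u)/c$. Then the positive and negative eigenvalues of the first problem are, one by one, no larger in magnitude than those of the second. Since $f$ increases away from zero on both sides, $F^{(1)}\le F^{(2)}$.

Use arclength $s$ and signed distance $z$ near $\Sigma$, so that $dx=j\,ds\,dz$. Given $c>1$, choose a tube $|z|<r$ inside $B$ on which $1/c\le j\le c$. Regard this tube also as part of the flat cylinder $Z$ of circumference $|\Sigma|$.

Take a smooth $\chi(z)$ supported in the tube, with $0\le\chi\le1$ and $\chi=1$ near zero. Put $M^2=\max|\chi''|$. Because $\int|(\chi u)'|^2=\int(\chi^2u'^2-\chi\chi''u^2)$, the map $u\mapsto\chi u$ satisfies
$$
Q_\kappa(\chi u)\le c\,Q_{\sqrt{\kappa^2+M^2}}(u), \tag{10}
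$$
both from the cylinder to the plane and from the plane to the cylinder.

For a potential $v(z)$ on $Z$ and mass $\mu$, separate variables with momenta $q_n=2\pi n/|\Sigma|$. Equations (4) and (7) give
$$
-E_Z[v]\ge\int_0^\infty h(k)\ln\sec\theta\,dk,\qquad h=\sum_{n\in\mathbb Z}h_{\sqrt{\mu^2+q_n^2}}, \tag{11}
$$
with equality when there are no bound states. The summand decreases with $|q_n|$, so replacing the sum by an integral makes an error $O(\ln k)$ at large $k$. Thus
$$
h(k)=\frac{|\Sigma|}{2\pi^2}\,k\arctan\frac k\mu+O(\ln k)\sim\frac{|\Sigma|\,k}{4\pi}.
$$
Also $h(k)\le C(1+k)$ for all $k$.

**No background does better.** Let $V$ have strength $\lambda$. On $Z$, put $\tilde V=\chi^2jV/c$ and $\mu^2=m^2+M^2$. By (10), $\tilde V$ has strength $\lambda/c$ on the circle $z=0$, and $-E_Z[\tilde V]\le-E[V]$.

Now average $\tilde V$ over $s$ to obtain $v(z)$. The strength is preserved, since (1) is linear in the potential. The quantity $-E_Z$ does not increase, since $\operatorname{Tr}f(K)$ is convex in $K$. Equation (11) and the Lemma with $n=2$ then give
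$$
-E[V]\ge\frac{|\Sigma|}{4\pi}\cdot\frac\pi4\Big(\frac\lambda{2c}\Big)^2\big(1-o(1)\big)=\frac{|\Sigma|\lambda^2}{64c^2}\big(1-o(1)\big),
$$
uniformly in $V$. Finally let $c\to1$.

**The bound is approached.** I use the inverse scattering theorem for Schwartz data [17]. It states that if $S$ is a Schwartz function with $S(-k)=\overline{S(k)}$ and $S(0)>0$, there is a unique real Schwartz potential without bound states for which $2ikR/T=S$.

For $0<\eta<1$ choose $S=2e^{-\eta k^2}/\sqrt{k^2+\eta^2}$. The potential $v$ is even by uniqueness. It has $\tan\theta=S/2k\le k^{-2}$, so
$$
\int_0^\infty k\ln\sec\theta\,dk\le\frac\pi4 .
$$
Equality holds in (5). Letting $\mu\to0$ shows that $\int(u'^2+vu^2)\ge\lambda_0u(0)^2$, with
$$
\ln\frac{\lambda_0}2=\frac2\pi\left[\int_1^\infty\theta\,\frac{dk}k-\int_0^1\Big(\frac\pi2-\theta\Big)\frac{dk}k\right].
$$
By dominated convergence, $\lambda_0\to2$ as $\eta\to0$. The inequality extends, by distant cutoffs, to functions that are constant near $\pm\infty$.

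Fix $\eta$ and $c$. Put $v_b(z)=b^2v(bz)$, and on the plane take $V=\chi^2v_b/(c^2j)$. Apply the last inequality, rescaled, on each normal segment, continuing $u$ by constants beyond its ends. The discarded potential obeys $\int(1-\chi^2)|v_b|\to0$ as $b\to\infty$. Also $\sup u^2$ on a segment is bounded by a constant times its squared $H^1$ norm there. Therefore
$$
\big(c+o(1)\big)Q_m(u)+c^2V(u)\ge b\lambda_0\int_\Sigma u^2 .
$$
For large $b$, it follows that $V$ has strength $b\lambda_0/c^2$ and that $K_V\ge-c^{-1/2}$.

For $\kappa^2\ge M^2/(c-1)$, the right side of (10) is at most $c^2Q_\kappa(u)$. The comparison principle then bounds $F_V$ by its value for $v_b$ on $Z$.

On the remaining bounded range of $\kappa$, use $f(x)\le C|x|^{5/4}$ for $x\ge-c^{-1/2}$. The Kato–Seiler–Simon inequality for Schatten norms [16],
$$
\|\alpha(x)\beta(-i\nabla)\|_p\le C\|\alpha\|_p\|\beta\|_p\qquad(p\ge2),
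$$
with $p=5/2$ gives $F_V\le C\int|V|^{5/4}=O(b^{3/2})$. Altogether,
$$
-E[V]\le\int_0^\infty h(k)\ln\sec\theta(k/b)\,dk+O(b^{3/2})\le\frac{|\Sigma|b^2}{16}\big(1+o(1)\big).
$$
Set $b=c^2\lambda/\lambda_0$. After $\lambda\to\infty$, let $\eta\to0$ and $c\to1$. ∎

### C. Proof of Theorem 3

Write $H_0=-\nabla^2+m^2$, $\ell=\ln(\lambda^2/m^2)$ and $V_-=\max(-V,0)$.

**Step 1: Attraction gains little.** I claim that whenever $H_0+V\ge0$,
$$
E[V]\ge E[|V|]-C\|V_-\|^2, \tag{12}
$$
with a universal constant $C$.

Since $-K_{|V|}\le K_V\le K_{|V|}$, Jensen's inequality in an eigenbasis of $K_V$ gives $\operatorname{Tr}f(|K_V|)\le F_{|V|}$. For $-1<x<0$,
$$
f(x)-f(|x|)=\int_0^{|x|}\frac{2s^2\,ds}{1-s^2}.
$$
The number of eigenvalues of $K_V(\kappa)$ below $-s$ equals the number of eigenvalues of $H_0+V/s$ below $-\omega^2$. Hence
$$
\int_0^\infty d\omega\,\big[F_V-\operatorname{Tr}f(|K_V|)\big]=\int_0^1\frac{2s^2\,ds}{1-s^2}\,\operatorname{Tr}\,(H_0+V/s)_-^{1/2}.
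$$
Now write
$$
H_0+\frac Vs=s(H_0+V)+(1-s)\Big(H_0+\frac{1+s}{s}V\Big),
$$
and drop the first term, which is nonnegative. The Lieb–Thirring inequality in three dimensions [18] states that $\operatorname{Tr}(-\nabla^2+W)_-^{1/2}\le L\int W_-^2$ for a universal $L$. It bounds the integral above by
$$
2L\|V_-\|^2\int_0^1\frac{1+s}{\sqrt{1-s}}\,ds=\frac{20}3L\|V_-\|^2 .
$$
This proves (12).

**Step 2: A local energy plus a positive remainder.** Let $V\ge0$ and $g(y)=e^{-y}-1+y$, so that $f(x)=\int_0^\infty e^{-y}g(xy)\,dy/y$. Lieb's trace formula [19] reads
$$
F_V(\kappa)=\int_0^\infty\frac{dt}t\,\frac{e^{-\kappa^2t}}{(4\pi t)^{D/2}}\,P_V(t),\qquad P_V(t)=\int dx\,\Big\langle g\Big(\int_0^tV(x+\xi(s))\,ds\Big)\Big\rangle .
$$
The average is over Brownian bridges with $\xi(0)=\xi(t)=0$ and generator $\nabla^2$. Since $g$ is convex, Jensen's inequality gives
$$
\Delta_V(t):=\int g(tV)\,dx-P_V(t)\ge0 .
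$$
Doing the $\omega$ integral in (3) yields
$$
E[V]=\int U(V)\,dx+J[V],\qquad J[V]=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,e^{-m^2t}\Delta_V(t)\ge0, \tag{13}
$$
where
$$
U(y)=\frac1{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,e^{-m^2t}\Big[\tfrac12t^2y^2-g(ty)\Big].
$$
This is the Coleman–Weinberg potential [20]: $U(0)=U'(0)=0$ and $32\pi^2U''=\ln(1+y/m^2)$. Comparing second derivatives gives
$$
0\le U(y)-\frac{y^2}{64\pi^2}\Big(\ln\frac y{m^2}-\frac32\Big)\le Cy^{3/2}. \tag{14}
$$

**Step 3: A trial wall.** Choose a normal tube $d<2r$ inside $B$, with volume element $j\,d\sigma\,dz$. Let $\gamma$ bound $|\partial_z\ln j|$ on it. Put $w=1/(d+a)$, where $a$ solves
$$
\frac1a-\frac1{r+a}=\frac\lambda2,\qquad\text{so that}\qquad \frac2a=\lambda+O(1).
$$
Take a smooth cutoff $0\le\chi(d)\le1$, equal to $1$ for $d\le r$ and to $0$ for $d\ge2r$. Define
$$
V_\lambda=\chi^2(2w^2+\gamma w).
$$
On either side of $\Sigma$, set $y(z)=w(z)-w(r)$. Integration by parts gives
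$$
0\le\int_0^r(u'+yu)^2j\,dz=\int_0^r\Big[u'^2+\Big(y^2-y'-\frac{yj'}j\Big)u^2\Big]j\,dz-\frac\lambda2u(0)^2 .
$$
The coefficient of $u^2$ in the integral is at most $V_\lambda$. Adding the two sides shows that $V_\lambda$ has strength $\lambda$. Direct integration gives
$$
\|V_\lambda\|^2=\tfrac13|\Sigma|\lambda^3+O(\lambda^2),\qquad\int V_\lambda=O(\lambda),\qquad\|\nabla V_\lambda\|^2=O(\lambda^5), \tag{15}
$$
and $\|V_\lambda-V_*\|^2=O(\lambda)$.

Now let $V$ be any background of strength $\lambda$, and insert $u=\sqrt2\,\chi w$ in (1). The result is
$$
\int Vu^2\ge|\Sigma|\Big(\frac{2\lambda}{a^2}-\frac4{3a^3}\Big)-O(\lambda^2)=\tfrac13|\Sigma|\lambda^3-O(\lambda^2).
$$
Since $\|V_\lambda-u^2\|=O(\lambda^{1/2})$, this implies
$$
(V,V_\lambda)\ge\|V_\lambda\|^2-C\lambda^2-C\lambda^{1/2}\|V\|. \tag{16}
$$

**Step 4: The energy of the trial wall.** Let $e(\lambda)$ be the energy per unit area of the flat wall $\lambda^2v_*(\lambda z)$, where $v_*(z)=2/(|z|+2)^2$. I first show that
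$$
E[V_\lambda]=|\Sigma|\,e(\lambda)+o(\lambda^3).
$$
At normal distance $z/\lambda$, the function $\lambda^{-2}V_\lambda$ tends to $v_*(z)$ and is bounded by $Cv_*(z)$. The claim for the local term in (13) therefore follows from (14), (15) and dominated convergence.

For $J$, put $t=\tau/\lambda^2$. The function $p(y)=g(y)/y$ is continuous and lies between $0$ and $1$, and
$$
P_V(t)=\int_0^tds\int dx\,V(x)\Big\langle p\Big(\int_0^tV\big(x+\xi(s')-\xi(s)\big)\,ds'\Big)\Big\rangle .
$$
Rescale the normal coordinate and the bridge by $1/\lambda$. Dominated convergence shows that, at fixed $\tau$, $\lambda\Delta_{V_\lambda}(\tau/\lambda^2)$ tends to $|\Sigma|\Delta_{v_*}(\tau)$, the latter being computed in one dimension.

To integrate over $\tau$, note that $\Delta_V\le t\int V$. Also $0\le g''\le1$ bounds the Jensen gap by half the variance along the path, so
$$
\Delta_V\le\frac t2\int_0^t\big\langle\|V(\cdot+\xi(s))-V\|^2\big\rangle\,ds\le Ct^3\|\nabla V\|^2 .
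$$
By (15), $\lambda\Delta_{V_\lambda}\le C\min(\tau,\tau^3)$, which is integrable against $\tau^{-3}d\tau$. The same bounds hold for the flat wall, so the claim follows.

The flat wall is solvable. With $b=\lambda/2$, the decaying solution for $z>0$ is $e^{-\kappa z}\big[1+1/(\kappa(z+1/b))\big]$. Its Wronskian with its mirror image gives
$$
\det(1+K)=\Big(1+\frac b\kappa\Big)\Big(1+\frac b\kappa+\frac{b^2}{\kappa^2}\Big)=\prod_{\alpha=1,\,e^{\pm i\pi/3}}\Big(1+\frac{\alpha b}\kappa\Big). \tag{17}
$$
Integrating over frequency and the two parallel momenta, with the subtractions of (3), gives
$$
e(\lambda)=\frac1{4\pi^2}\int_m^\infty d\kappa\,\kappa\sqrt{\kappa^2-m^2}\left[\ln\det(1+K)-\frac{2b}\kappa+\frac{b^3}{3\kappa^3}\right].
$$
Put $\kappa=bx$ and cut the integral off at large $x=X$. The bracket is $O(x^{-5})$, so the tail is uniformly small. The mass can be dropped in the first two terms. Integration by parts gives
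$$
\int_0^Xx^2\Big[\ln\Big(1+\frac\alpha x\Big)-\frac\alpha x+\frac{\alpha^2}{2x^2}\Big]dx=\frac{\alpha^3}9+\frac{\alpha^3}3\ln\frac X\alpha+O(1/X).
$$
The three values of $\alpha$ satisfy
$$
\sum\alpha=2,\qquad\sum\alpha^2=0,\qquad\sum\alpha^3=-1,\qquad\sum\alpha^3\ln\alpha=0 .
$$
In units of $b^3/4\pi^2$, the first two terms therefore contribute $-\frac19-\frac13\ln X$. The third contributes $\frac13\big[\ln(2Xb/m)-1\big]$. Thus
$$
e(\lambda)=\frac{\lambda^3}{96\pi^2}\Big[\ln\frac\lambda m-\frac43+o(1)\Big],
$$
which proves the upper bound in (8).

**Step 5: Cheap walls are close to the trial wall.** Let $V$ have strength $\lambda$, and suppose $E[V]$ is at most $1+o(1)$ times the leading term of (8). By (12)–(14),
$$
64\pi^2E[V]\ge\int V^2\Big(\ln\frac{|V|}{m^2}-C\Big).
$$
Split $V=V_1+V_2$, where $V_1$ is the restriction to the set $|V|\ge\lambda^2/\ell$. On that set the logarithm is at least $\ell-\ln\ell$. Elsewhere in $B$,
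$$
V^2\ln\frac{|V|}{m^2}=\frac\ell2V^2+V^2\ln\frac{|V|}{\lambda m}\ge\frac\ell2V^2-\lambda^2m^2 .
$$
Dividing the energy bound by $\ell$ and using (15), we find
$$
\|V_1\|^2+\tfrac12\|V_2\|^2\le\|V_\lambda\|^2+o(\lambda^3).
$$
Moreover $|(V_2,V_\lambda)|\le(\lambda^2/\ell)\int V_\lambda=o(\lambda^3)$. So (16) gives $(V_1,V_\lambda)\ge\|V_\lambda\|^2-o(\lambda^3)$. Expanding the square,
$$
\|V_1-V_\lambda\|^2+\tfrac12\|V_2\|^2=o(\lambda^3),\qquad\text{hence}\qquad\|V-V_\lambda\|^2=o(\lambda^3). \tag{18}
$$
This proves the uniqueness statement.

**Step 6: Nearby walls are no cheaper.** It remains to show that (1) and (18) imply $E[V]\ge E[V_\lambda]-o(\lambda^3)$.

By (18), $\|V_-\|^2=o(\lambda^3)$. By (12) we may replace $V$ by $|V|$, which still satisfies (1) and (18). So assume $V\ge0$.

For $y,y'\ge0$ we have $|g(y)-g(y')|\le\frac12|y-y'|(y+y')$. Cauchy–Schwarz then gives
$$
|\Delta_V-\Delta_{V_\lambda}|\le t^2\|V-V_\lambda\|\,\|V+V_\lambda\| .
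$$
Thus $\lambda\Delta_V(\tau/\lambda^2)$ has the same pointwise limit as in Step 4. Since $\Delta_V\ge0$, Fatou's lemma yields $J[V]\ge J[V_\lambda]-o(\lambda^3)$.

For the local term, put $\Psi(y)=y^2\ln(y/\lambda^2)$. Equation (16) gives
$$
\|V\|^2-\|V_\lambda\|^2\ge\|V-V_\lambda\|^2-O(\lambda^2).
$$
With (14) and (18), it follows that
$$
64\pi^2\int\big[U(V)-U(V_\lambda)\big]\ge\int_B\Big[\ell(V-V_\lambda)^2+\Psi(V)-\Psi(V_\lambda)\Big]-o(\lambda^3).
$$
For large $\lambda$ we have $V_\lambda\le\lambda^2$, so $\Psi(V_\lambda)\le0$. There are two regions.

- Where $V>4V_\lambda$, we have $(V-V_\lambda)^2\ge V^2/2$. The integrand is at least $V^2\ln(V/\lambda m)\ge-\lambda^2m^2$, so this region contributes at least $-O(\lambda^2)$.

- Where $V\le4V_\lambda$, use $|\Psi'(y)|\le C\lambda\sqrt y$ on $[0,4\lambda^2]$. This region contributes at least
$$
-C\lambda\Big(\int V_\lambda\Big)^{1/2}\|V-V_\lambda\|=-o(\lambda^3).
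$$

This proves the lower bound in (8).

Finally, the counterterms $c_1\int V+c_2\int V^2$ are bounded in magnitude by $C(1+\|V\|^2)$, so Step 5 is unchanged when they are included. For backgrounds obeying (18) they equal $\frac13c_2|\Sigma|\lambda^3+o(\lambda^3)$, which is the stated shift. ∎

## References

1. R. L. Jaffe, AIP Conf. Proc. **687**, 3 (2003), hep-th/0307014.
2. N. Graham, R. L. Jaffe, V. Khemani, M. Quandt, M. Scandurra and H. Weigel, Phys. Lett. B **572**, 196 (2003), hep-th/0207205.
3. N. Graham, R. L. Jaffe, V. Khemani, M. Quandt, O. Schröder and H. Weigel, Nucl. Phys. B **677**, 379 (2004), hep-th/0309130.
4. D. Deutsch and P. Candelas, Phys. Rev. D **20**, 3063 (1979).
5. K. Symanzik, Nucl. Phys. B **190**, 1 (1981).
6. M. Bordag and D. V. Vassilevich, "Nonsmooth backgrounds in quantum field theory," hep-th/0404069.
7. K. A. Milton, "Casimir energies and pressures for delta-function potentials," hep-th/0401090.
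8. A. Herdegen, "Quantum backreaction (Casimir) effect I," hep-th/0412132.
9. J. D. Bouas et al., arXiv:1106.1162; F. D. Mazzitelli, J. P. Nery and A. Satz, arXiv:1110.3554.
10. F. Hanisch, A. Strohmaier and A. Waters, Duke Math. J. **171**, 2233 (2022).
11. S. B. Rutkevich and H. W. Diehl, arXiv:1503.01263.
12. F. Gesztesy, H. Holden and B. Simon, Commun. Math. Phys. **168**, 137 (1995); F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).
13. J. B. Keller, J. Math. Phys. **2**, 262 (1961).
14. T. C. Lubensky and M. H. Rubin, Phys. Rev. B **12**, 3885 (1975).
15. K. Symanzik, J. Math. Phys. **6**, 1155 (1965).
16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chapters 4 and 5.
17. P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979); T. Kappeler and E. Trubowitz, Comment. Math. Helv. **61**, 442 (1986) and **63**, 150 (1988).
18. E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
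19. E. H. Lieb, Bull. Amer. Math. Soc. **82**, 751 (1976); B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979), §8.
20. S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).
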